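# A Silver dichotomy for all definable equivalence relations at a singular cardinal

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 The model** [We build a Solovay-type model from a strongly compact cardinal and show that truth in it is decided by small Prikry forcings.]

**§2 Plays and strategies** [We define a substitute for mutually generic copies of a point.]

**§3 The dichotomy** [If there is no perfect set of classes, every class contains a cone.]

**§4 Strong dichotomy, groups and coanalytic relations** [We remove the definability restrictions from the strong dichotomy.]

**§5 A model of ZFC, and questions**

## §0 Introduction

Silver [Si80] proved that a coanalytic equivalence relation on the reals has countably many or perfectly many classes. For analytic relations one must also allow $\aleph_1$ classes [Bu78]. For arbitrary relations the natural statement is that the quotient is well-orderable or there are perfectly many classes. Woodin proved this under $\mathrm{AD}^+$ (see [CK11]). It also holds in Solovay's model and in its analogue at regular cardinals (see [SaTa]).

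Shelah [Sh:664] asked what survives when $\aleph_0$ is replaced by a strong limit $\lambda$ of cofinality $\aleph_0$. Continuing [GrSh:302a], he proved a strong dichotomy for cosets of those subgroups of an inverse limit which are themselves images of inverse limits. In [Sh:724] he treated simply definable relations that separate sequences differing in one coordinate. There the answer is positive if $\lambda$ is a limit of measurables, and negative near $L$. Dimonte and Shi [DiSi] have studied Silver's theorem at such cardinals through this result and a $G_0$-dichotomy. The general theory is developed in [DMR].

For arbitrary definable sets, the perfect set property follows from $I_0$ [Cr15]. It is consistent relative to supercompactness [DPT], and the resulting models are studied further in [StTh], [PT]. As far as we know, the dichotomy for arbitrary definable equivalence relations had not been obtained at any singular cardinal. We obtain it here.

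Below, $\langle\lambda_n:n<\omega\rangle$ denotes an increasing sequence of infinite cardinals with limit $\lambda$. The spaces $\prod_n\lambda_n$, ${}^\omega\lambda$ and ${}^\lambda2$ are homeomorphic [DMR]. An equivalence relation has *perfectly many classes* if some continuous map on $\prod_n\lambda_n$ sends distinct points to inequivalent points.

**0.1 Theorem.** *Assume that $\lambda$ is strongly compact and $\delta>\lambda$ is inaccessible. Some forcing extension has an inner model $N$ of $\mathrm{ZF}+\mathrm{DC}_\lambda$, with the same $V_\lambda$, in which $\mathrm{cf}(\lambda)=\aleph_0$, $\lambda^+=\delta$ and the following hold.*

*(A) For every equivalence relation $E$ on ${}^\omega\lambda$, exactly one of the following holds:*

- *(a) there is $F:{}^\omega\lambda\to\lambda^+$ such that $xEy\Leftrightarrow F(x)=F(y)$;*
- *(b) $E$ has perfectly many classes.*

*(B) If $E$ is any equivalence relation on $\prod_n\lambda_n$, and sequences differing in exactly one coordinate are never equivalent, then $E$ has perfectly many classes.*

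*(C) If $G_\omega$ is the inverse limit of an $\omega$-sequence of groups of cardinality $<\lambda$, then every normal subgroup of $G_\omega$ has fewer than $\lambda$ or perfectly many cosets.*

*(D) A $\lambda$-coanalytic equivalence relation has at most $\lambda$ or perfectly many classes.*

Call a set *definable* if it is definable from ordinals and a subset of $\lambda$. This covers every set in $L(\mathcal P(\lambda))$.

**0.2 Theorem.** *Under the same assumption there is a model of ZFC in which $\lambda$ is a strong limit of cofinality $\aleph_0$ and (A)–(D) hold for all definable relations and subgroups, where in (a) we require $F$ to be definable.*

The bound $\lambda^+$ in (A) is optimal, as order types of well-orderings of $\lambda$ show. Applied to equality on a set, (A) and 1.7(3) give the perfect set property. The main new assertion is (A). For (D) we claim no novelty of method.

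The classical proofs, going back to Harrington (see [HaSh82]), compare two mutually generic copies of a point. This is impossible here. The square of Prikry forcing adds a real, which records how the two sequences interlace, whereas $N$ has no new reals.

Instead we attach to a generic sequence a *companion*, produced by ground model strategies that are renewed at a prescribed set of times. If companions often change the class, we get a perfect set. Otherwise we join any two sufficiently close generics by a chain of three equivalences, passing through a companion of each.

## §1 The model

The model is a variant of that of Kafkoulis [Ka94]. The projections in 1.6 are used in a similar way in [DPT].

**1.1 Hypothesis.** $V\models\mathrm{ZFC}$, $\lambda$ is strongly compact and $\delta>\lambda$ is inaccessible. The sets $V_\alpha$ are always computed in $V$. Stronger conditions are smaller.

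**1.2 Definition.** 1) A *tower* is a sequence $\mu=\langle\mu_n:n<\omega\rangle\in V$ of $\lambda$-complete ultrafilters on sets $D_n$. A *stem* is a member of some $\prod_{n<m}D_n$. A *system* is a function $A\in V$ on the stems with $A(s)\in\mu_{|s|}$. Intersections and inclusions of systems are pointwise.

2) A sequence $g$ *obeys $A$ from $m$* if $g(n)\in A(g\restriction n)$ for all $n\ge m$ in its domain. We say *after $s$* for "from $|s|$". Let $[s,A]$ be the set of $g\in\prod_nD_n$, in any outer model, which extend $s$ and obey $A$ after $s$.

3) $Q_\mu$ consists of the pairs $(s,A)$. We put $(t,B)\le(s,A)$ if $t$ extends $s$, $t$ obeys $A$ after $s$, and $B(u)\subseteq A(u)$ for all $u$ extending $t$.

4) $g\in\prod_nD_n$ is *generic* if it obeys every system eventually. It *meets* $\mathbf b\in\mathrm{RO}(Q_\mu)$ if $g\in[p]$ for some $p\le\mathbf b$.

This is tree Prikry forcing, and the next fact is standard (cf. [Gi10]).

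**1.3 Fact.** 1) For each dense open $I\in V$ there is a system $A$ such that, if $g$ obeys $A$ eventually, then $(g\restriction m,A)\in I$ for all large $m$. So the $V$-generic filters are exactly the sets $\{p:g\in[p]\}$ with $g$ generic.

2) For each stem $s$ and $\mathbf b\in\mathrm{RO}(Q_\mu)$, some $(s,A)$ lies below $\mathbf b$ or below $\neg\mathbf b$. So $Q_\mu$ adds no bounded subsets of $\lambda$.

3) If $\langle A_n:n<\omega\rangle\in V$ are systems and $g$ is generic, then for all large $n$, $g$ obeys $A_n$ from $n$.

4) A finite modification of a generic sequence is generic.

*Proof.* 1) Give $s$ rank $0$ if some $(s,B_s)$ belongs to $I$. Give it rank $\le\xi$ if most of its immediate successors have rank $<\xi$. Most successors of an unranked stem are unranked, so an unranked stem would yield a condition with no extension in $I$. Hence every stem is ranked. Let $A$ decrease positive ranks, and let $A(u)\subseteq B_s(u)$ for each initial segment $s$ of $u$ of rank $0$.

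2) If most successors of $s$ are stems of conditions below $\mathbf b$, then so is $s$; likewise for $\neg\mathbf b$. A counterexample $s$ would therefore yield a condition with no extension deciding $\mathbf b$. For the last assertion, note that an intersection of fewer than $\lambda$ systems is a system.

3) Use the system $s\mapsto\bigcap_{n\le|s|}A_n(s)$.

4) Modify the systems correspondingly. $\square$

**1.4 Definition.** 1) Let $\nu$ be a fine $\lambda$-complete ultrafilter on $\mathcal P_\lambda(V_\delta)$, and let $\Gamma$ be generic for the constant tower $\nu$. For $\lambda<\alpha<\delta$ let $\nu_\alpha$ be the image of $\nu$ under $\sigma\mapsto\sigma\cap V_\alpha$, and put $\Gamma_\alpha(n)=\Gamma(n)\cap V_\alpha$. Then $\Gamma_\alpha$ is generic for the constant tower $\nu_\alpha$, and $\bigcup_n\Gamma_\alpha(n)=V_\alpha$.

2) Let $X_\alpha={}^\omega(V_\alpha)\cap V[\Gamma_\alpha]$ and $X=\bigcup_{\alpha<\delta}X_\alpha$. Fix $S\subseteq\delta$ in $V$ with $L_\delta[S]=V_\delta$, and put
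$$N=L(V_\delta\cup X\cup\{S,X\}).$$

3) A relation is *plain* if it is definable in $N$ from $S$, $X$ and ordinals. So parameters from $V_\delta$ are allowed. A family is plain if the corresponding relation is. Every member of $N$ is definable from $S$, $X$, ordinals and some $\Gamma_\alpha$.

**1.5 Fact.** Let $\mu\in V_\delta$ be a tower. For all large $\gamma<\delta$ there is in $V[\Gamma_\gamma]$ a decreasing sequence $\langle A^k:k<\omega\rangle$ of systems which is *cofinal*: every system includes some $A^k$. Moreover, every $[s,A]$ contains a generic member of $X$.

*Proof.* Take $\gamma$ so that all the systems lie in $V_\gamma$. Let $A^k$ be the intersection of those belonging to $\bigcup_{j\le k}\Gamma_\gamma(j)$, a set in $V$ of size $<\lambda$. For the last assertion, continue $s$ by choosing $g(n)\in A(g\restriction n)\cap A^n(g\restriction n)$. $\square$

**1.6 Claim.** Let $\langle R_i:i\in V_\delta\rangle$ be a plain family of relations on $X$, and let $\mu$ range over the towers in $V_\delta$.

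1) If the $R_i$ are unary, there is a function $(\mu,i)\mapsto\|R_i\|_\mu\in\mathrm{RO}(Q_\mu)$ in $V$ such that, for every $\mu$-generic $g\in X$,
$$R_i(g)\iff g\text{ meets }\|R_i\|_\mu .$$

2) If the $R_i$ are binary, there is a function $(\mu,i)\mapsto\gamma(\mu,i)<\delta$ in $V$ with the following property. If $\gamma\ge\gamma(\mu,i)$, $g\in V[\Gamma_\gamma]$ is $\mu$-generic and $R_i(g,y)$ holds for some $y\in X$, then it holds for some $y\in X_\gamma$.

*Proof.* Consider the infinitary formulas in $V$, with finitely many free variables, built from the atoms "$x(n)=a$" ($a\in V_\delta$) by negation, conjunction of sets of formulas, and quantification over $X$.

The members of each level of the constructible hierarchy of $N$ are the values, at tuples from $X$, of a set of terms lying in $V$. A quantifier over that level is a disjunction over terms followed by quantifiers over $X$. So, by induction on the level, first order statements about these terms translate into our formulas, and the translation lies in $V$. By reflection, the $R_i$ are defined by a sequence of formulas belonging to $V$.

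We define $\|\varphi(\bar\tau)\|_\mu$ in $V$ by induction on $\varphi$. We do so for all $\mu$ and all $Q_\mu$-names $\bar\tau\in V_\delta$ for sequences bounded in $V_\delta$. We require that a generic $g\in X$ meets this value iff $\varphi(\bar\tau[g])$ holds. Only the existential quantifier needs an argument.

Consider the tuples $(\mu',q,\dot g,\dot y)\in V_\delta$ such that $q\in Q_{\mu'}$ forces $\dot g$ to be $\mu$-generic and $q\le\|\varphi(\dot y,\bar\tau[\dot g])\|_{\mu'}$. For $r\le q$ put
$$\pi(r)=\bigwedge\{\mathbf b\in \mathrm{RO}(Q_\mu): r\Vdash\dot g\text{ meets }\mathbf b\}.$$
Then $r$ forces that $\dot g$ meets $\pi(r)$. Consequently, if $I$ is dense below $r$,
$$\pi(r)\le\bigvee\{\pi(r'):r'\le r,\ r'\in I\}.\tag{$*$}$$
Let $\|\exists y\,\varphi(y,\bar\tau)\|_\mu$ be the join of the $\pi(q)$ over all such tuples.

Suppose $\varphi(y,\bar\tau[g])$ holds. Both $g$ and $y$ lie in some $V[\Gamma_\gamma]$. The induction hypothesis gives a tuple with $\Gamma_\gamma\in[q]$ and $\dot g[\Gamma_\gamma]=g$, so $g$ meets $\pi(q)$.

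Conversely, suppose $g$ meets $\pi(q)$. Work in a $V[\Gamma_\gamma]$ containing $g$ and a cofinal sequence $\langle A^k\rangle$ for $\mu'$. Using $(*)$, choose $q\ge q_0\ge q_1\ge\cdots$ such that:

- $g$ meets $\pi(q_k)$;
- $q_k=(s_k,B_k)$ with $|s_k|\ge k$ and $B_k\subseteq A^k$;
- $q_k$ decides $\dot g(k)$, necessarily as $g(k)$.

Then $h=\bigcup_ks_k$ is generic, $h\in[q]$ and $\dot g[h]=g$. So $\dot y[h]$ is a witness.

For (2), note that fewer than $\delta$ tuples suffice to give the join. Choose $\gamma(\mu,i)$ large enough for all of them. $\square$

**1.7 Claim.** 1) Every subset of $V_\delta$ in $N$ lies in some $V[\Gamma_\alpha]$. Every bounded subset of $V_\delta$ in some $V[\Gamma_\alpha]$ lies in $N$.

2) In $N$, $\lambda$ is a strong limit of cofinality $\aleph_0$, and $\delta=\lambda^+$ is regular.

3) In $N$, every well-orderable subset of ${}^\omega\lambda$ has cardinality $\le\lambda$. So (a) and (b) of 0.1(A) exclude each other.

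4) $N\models\mathrm{DC}_\lambda$.

*Proof.* 1) A subset of $V_\delta$ in $N$ has the form $\{i:R_i(\Gamma_\alpha)\}$ for a plain family, so 1.6(1) applies. If $Z\subseteq V_\alpha$ lies in $V[\Gamma_\alpha]$, then each $Z\cap\Gamma_\alpha(n)$ lies in $V$ by 1.3(2). So $Z$ is the union of the entries of a member of $X$.

2) In $V[\Gamma_\alpha]$ the set $V_\alpha$ is a countable union of sets of size $<\lambda$, while $V_\lambda$ is unchanged and $\delta$ is inaccessible. Now use (1).

3) An injective enumeration of length $\delta$ would lie in some $V[\Gamma_\alpha]$, where $\delta$ is inaccessible. On the other hand, the usual diagonal argument shows that $\prod_n\lambda_n$ is not of size $\le\lambda$.

4) Each set in $N$ is an image of $\xi\times X$ for some ordinal $\xi$. By always choosing the least possible ordinal, it suffices to treat a total relation $R\subseteq{}^{<\lambda}X\times X$. Let $R$ be definable from $\Gamma_{\alpha_0}$, with $\alpha_0$ a limit ordinal. Regard sequences from $X$ as subsets of $V_\delta$.

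For each $\alpha$ there are fewer than $\delta$ nice names for subsets of $V_\alpha$. So 1.6(2) gives a function $\alpha\mapsto\alpha'$ in $V$ such that every $s\in{}^{<\lambda}X$ coded by a subset of $V_\alpha$ in $V[\Gamma_\alpha]$ has an $R$-successor in $X_{\alpha'}$.

Let $\langle\alpha_\xi:\xi\le\lambda\rangle\in V$ be an increasing continuous sequence of limit ordinals with $\alpha_{\xi+1}\ge\alpha_\xi'$. Let $y_\xi\in X_{\alpha_{\xi+1}}$ be the $R$-successor of $\langle y_\zeta:\zeta<\xi\rangle$ having the first name in the well-ordering of $L[S]$. By 1.6(1), these choices are uniformly definable in the models $V[\Gamma_{\alpha_{\xi+1}}]$. So, inductively, $\langle y_\zeta:\zeta<\xi\rangle\in V[\Gamma_{\alpha_\xi}]$ for all $\xi\le\lambda$. $\square$

From now on, generic sequences are understood to belong to $X$.

## §2 Plays and strategies

**2.1 Hypothesis.** In $V_\delta$ we have $\lambda$-complete ultrafilters $Y$ on $\Sigma$ and $U$ on $B$. A *play* is a sequence $g=\langle e_0,c_0,e_1,c_1,\dots\rangle$ for the tower $\langle Y,U,Y,U,\dots\rangle$. Its *base* is $c=\langle c_n:n<\omega\rangle$.

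We fix a name in $V_\delta$ for a member of ${}^\omega\lambda$, and write $x(g)$ for its value at a generic play $g$. We also fix a plain family $\langle E_c:c\in X\rangle$ of equivalence relations on ${}^\omega\lambda$. We write $g\approx g'$ if $g,g'$ are generic plays with the same base $c$ and $x(g)\,E_c\,x(g')$.

The base will carry the parameter of the relation, so all our constructions must leave it fixed.

**2.2 Definition.** 1) A *strategy* is a function $f:{}^{<\omega}B\to\Sigma$ in $V$.

2) A *record* is a finite or infinite sequence of *digits*, each labelled by a *kind*. Digits of kind $\mathsf e$ lie in $\Sigma$, digits of kind $\mathsf c$ lie in $B$, and digits of kinds $\mathsf f,\mathsf f'$ are strategies. The sequence of kinds is the *schedule*. The digits of kind $\mathsf c$ form the *base*.

3) $r|m$ is the initial segment of $r$ ending with its $m$-th base digit. The digits after $r|m$, up to and including $c_m$, are *at time $m$*. A *finite play of time $m$* is a record of the form $g|m$ for a play $g$.

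4) Let $u$ be a finite record with base $\langle c_i:i<n\rangle$, and let $a\in V$ map finite records into $Y$. Then $\mathcal F(u,a)$ is the set of strategies $f$ with the following property. For all $c_n,c_{n+1},\dots$, each new $\mathsf e$-digit of
$$u^\frown\langle f(c\restriction n),c_n,f(c\restriction(n+1)),c_{n+1},\dots\rangle$$
belongs to $a(v)$, where $v$ is the segment preceding it.

**2.3 Fact.** In $V$, some $\lambda$-complete ultrafilter $Z$ contains all the sets $\mathcal F(u,a)$.

*Proof.* Given fewer than $\lambda$ pairs $(u,a)$, define a common $f$ by recursion on the length of its argument. Each value must lie in fewer than $\lambda$ members of $Y$. Now use strong compactness. $\square$

**2.4 Definition.** 1) Attach $Y,U,Z,Z$ to the kinds $\mathsf e,\mathsf c,\mathsf f,\mathsf f'$. Every infinite schedule is a real, hence lies in $V$, and so determines a tower.

2) A *system* now assigns to each finite record $u$ and kind $\mathsf k$ a set $A(u,\mathsf k)$ in the corresponding ultrafilter. We write $\mathcal F(u,A)$ for $\mathcal F(u,A(\cdot,\mathsf e))$. A record is generic iff it obeys all these systems eventually, and 1.5 holds for them with the same proof.

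3) Fix a finite record $u$ and a schedule extending that of $u$. A plain property holds *almost surely* (a.s.) *above $u$* if, for some system $A$, it holds for all generic records in $[u,A]$ with this schedule.

**2.5 Fact.** 1) A plain property or its negation holds a.s. above $u$. For a plain family of properties, the function telling which of the two holds lies in $V$, and witnessing systems can be chosen in $V$.

2) Suppose that in $V$ we are given a system $A_{u,\kappa}$ for each finite record $u$ and schedule $\kappa$. Then there is one system $A$ such that any record with schedule $\kappa$ which extends $u$ and obeys $A$ after $u$ also obeys $A_{u,\kappa}$ after $u$.

3) Fix a schedule, a system $A$ and $k\ge|u|$. If a plain property holds a.s. above every extension of $u$ of length $k$ that obeys $A$ after $u$, then it holds a.s. above $u$.

*Proof.* Part (1) follows from 1.3(2), 1.5 and 1.6(1). For (2), a finite record has finitely many initial segments, and there are $2^{\aleph_0}<\lambda$ schedules. Part (3) follows from (1) and (2). $\square$

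**2.6 Definition.** A *pattern* is an infinite subset of $\omega$. Let $t$ be a finite play of time $n$ and let $P$ be a pattern with minimum $n$.

1) The *run* of strategies $\langle f_m:m\in P\rangle$ along a base $c$ extending that of $t$ is the play extending $t$, with base $c$, in which
$$e_m=f_{\max(P\cap[n,m])}(c\restriction m)\qquad(m\ge n).$$

2) A *$(t,P)$-record* begins with $t$. At time $m\ge n$ it has the digits $f_m,e_m,c_m$ if $m\in P$, and $e_m,c_m$ otherwise. Its *play* $g$ is obtained by deleting the strategies. Its *companion* $g^*$ is the run of its strategies.

3) A *double $(t,P)$-record* begins with $t$. At time $m\ge n$ it has $f_m,f'_m,c_m$ if $m\in P$, and only $c_m$ otherwise. It has two runs.

4) Let $P'$ be a pattern with minimum $n$ and $P\cap P'=\{n\}$. A *twin $(t,P,P')$-record* begins with $t$. At time $m\ge n$ it has $f_m,c_m$ if $m\in P$, it has $f'_m,c_m$ if $m\in P'\setminus\{n\}$, and it has only $c_m$ otherwise. It has two runs, the second being that of $\langle f'_m:m\in P'\rangle$ with $f'_n=f_n$.

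5) $t$ is *$P$-stable* if $g^*\approx g$ holds a.s. above $t$ for $(t,P)$-records.

**2.7 Claim.** Let $\Phi$ be one of the following maps.

- (a) On the records with a given schedule that extend $u$: replace $u$ by a fixed $u'$, delete the digits in a prescribed set of later positions not of kind $\mathsf c$, and possibly rename $\mathsf f'$ as $\mathsf f$.
- (b) Send a $(t,P)$-record to its companion. Here $u=u'=t$.
- (c) Send a double $(t,P)$-record to the $(t,P)$-record obtained by replacing the $f'_m$ by the $\mathsf e$-digits of the second run. Here $u=u'=t$.

Then $\Phi$ preserves genericity. For each system $A$, a.s. $\Phi(r)$ obeys $A$ after $u'$. A plain property holds a.s. above $u'$ iff it holds of $\Phi(r)$ a.s. above $u$.

*Proof.* Given $A$, define $A'$ as follows. A digit which is copied to $\Phi(r)$ must lie in the set that $A$ prescribes for it there. A strategy which is replaced by $\mathsf e$-digits must lie in $\mathcal F(v,A)$, where $v$ is the part of $\Phi(r)$ already produced.

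If $r$ obeys $A'$ after $u$, then $\Phi(r)$ obeys $A$ after $u'$. If $r$ obeys $A'$ eventually, then $\Phi(r)$ obeys $A$ eventually. The last assertion follows by 2.5(1). $\square$

## §3 The dichotomy

**3.1 Theorem.** *Assume 2.1. Let $g_0$ be a generic play with base $b$, and suppose that $E_b$ does not have perfectly many classes. Then there is a condition $p$ with $g_0\in[p]$ such that $g\approx g_0$ for every generic play $g\in[p]$ with base $b$.*

We prove this in 3.2–3.5. The recursions of length $\omega$ below take place in a model $V[\Gamma_\gamma]$ containing the given plays and a cofinal sequence of systems, so their results belong to $N$.

**3.2 Definition.** For a finite play $t$ of time $\min P$, let $v(t,P)$ be $1$ if $t$ is $P$-stable and $0$ otherwise. By 2.5(1), $v\in V$. For shorter stems $s$, define $v(s,P)$ by downward recursion as the value of $v(s^\frown d,P)$ for most $d$.

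There are only $2^{\aleph_0}$ patterns. So there is a system $A^*$ such that each digit obeying $A^*$ preserves $v(\cdot,P)$, for all $P$ for which this value is still defined. Choose $n_0$ such that $g_0$ obeys $A^*$ after $g_0|n_0$.

A finite play is *admissible* if it extends $g_0|n_0$ and obeys $A^*$ after it. If $\min P\ge n_0$, then either all admissible plays of time $\min P$ are $P$-stable or none is. In the first case we call $P$ *stable*.

**3.3 Claim.** For every pattern $P$, the pattern $P\setminus n$ is stable for all large $n\in P$.

*Proof.* Suppose that $I=\{n\in P:n\ge n_0,\ P\setminus n\text{ is not stable}\}$ is infinite. We show that $E_b$ has perfectly many classes.

*Stage A.* Choose a decreasing cofinal sequence $\langle A^k\rangle$ of systems with $A^0\subseteq A^*$ and the following two properties.

- $(\alpha)$ Let $t$ be admissible of time $n\in I$, and let $r$ be a generic double $(t,P\setminus n)$-record obeying $A^0$ after $t$. Then the two runs of $r$ are not $\approx$-equivalent.
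- $(\beta)$ If a play $g$ obeys $A^0$ eventually and $i<\omega$, then $(g|m,A^0)$ decides the $i$-th entry of $x$ for all large $m$.

We obtain $(\alpha)$ from 2.5 and 2.7(c), and $(\beta)$ from 1.3(1).

*Stage B.* A *configuration* is an object of $V$ consisting of:

- a time $n\in P$, a system $A$, and a well-ordered set $J\ne\emptyset$ of size $<\lambda$;
- finite plays $t_j$ ($j\in J$) of time $n$, all with the same base;
- for $i<j$ in $J$, an initial segment $r_{ij}$ of a double record, of time $n$, whose two runs so far are $t_i$ and $t_j$.

Given further base digits, we *continue* the configuration by the following rule, which lies in $V$. At each time $m\in P$ choose strategies $f^j$ ($j\in J$) such that
$$f^j\in\mathcal F(t_j,A),\qquad f^i\in A(r_{ij},\mathsf f),\qquad f^j\in A(r_{ij}{}^\frown f^i,\mathsf f')\quad(i<j).$$
Here $t_j$ and $r_{ij}$ denote the current segments. The choice is possible by recursion on $j$, since each $f^j$ must lie in fewer than $\lambda$ members of $Z$. We always take the first possible strategy. We append $f^i,f^j$ to $r_{ij}$, and $t_j$ follows $f^j$ until the next time in $P$. The base digits are appended to all the segments.

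Call a base digit *good* if it lies in the sets which $A$ prescribes for it in all the $t_j$ and all the $r_{ij}$. At each time the good digits form a member of $U$.

A configuration is *safe* if its base is an initial segment of $b$ and, in its continuation along $b$, all further digits of $b$ are good. In that case all the continued plays and records obey $A$ from time $n$ on.

To *refine* a configuration by $(\theta,A')$, where $0<\theta<\lambda$, replace $A$ by $A\cap A'$ and $J$ by the lexicographic product $J\times\theta$. Put
$$t_{(j,\xi)}=t_j,\qquad r_{(i,\xi)(j,\zeta)}=r_{ij}\ \ (i<j),\qquad r_{(j,\xi)(j,\zeta)}=t_j\ \ (\xi<\zeta).$$

*Stage C.* Let $K$ be safe, and let $\theta,A'$ be given. We claim that for all large $n\in P$, continuing $K$ along $b$ to time $n$ and then refining by $(\theta,A')$ gives a safe configuration.

For each $n$, the result is a function in $V$ of $b\restriction n$. So its safety says that $b$ obeys a certain system from $n$, and the sequence of these systems lies in $V$. The base $b$ is generic for the constant tower $U$, so 1.3(3) proves the claim.

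The same argument applied to $g_0$ shows that, for large $n\in P$, the configuration with system $A^0$ and the single play $g_0|n$ is safe. Let $K_0$ be such a configuration, with $n\ge n_0$.

*Stage D.* Obtain a safe $K_{k+1}$ from $K_k$ by continuing to a large time $m_k\in I$ and refining by $(\lambda_k,A^{k+1})$. The index set of $K_k$ is $\prod_{i<k}\lambda_i$. So each $\eta\in\prod_k\lambda_k$ determines a play $g_\eta$ with base $b$. It is generic, it obeys $A^0$ from the time of $K_0$ on, and $g_\eta|m_k$ depends only on $\eta\restriction k$. By $(\beta)$, the map $\eta\mapsto x(g_\eta)$ is continuous.

Let $\eta,\eta'$ first differ at $k$, with $\eta(k)<\eta'(k)$. The play $t=g_\eta|m_k$ is admissible. The construction gives a double $(t,P\setminus m_k)$-record with runs $g_\eta$ and $g_{\eta'}$. This record obeys $A^0$ after $t$ and obeys every $A^l$ eventually. By $(\alpha)$, $x(g_\eta)$ and $x(g_{\eta'})$ are $E_b$-inequivalent, a contradiction. $\square$

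The patterns used in 3.5 will be chosen only after their minimum is fixed. We therefore need a uniform version of 3.3.

**3.4 Claim.** There is $n_1\ge n_0$ such that every pattern with minimum $\ge n_1$ is stable.

*Proof.* By 3.3, choose $n_1\ge n_0$ such that $\omega\setminus j$ is stable for all $j\ge n_1$. We first show:

$(*)$ *For each admissible $s$ of time $j\ge n_1$ there is $Y_s\in Y$ such that, for all $e,e'\in Y_s$, we have $s^\frown e^\frown z\approx s^\frown e'^\frown z$ a.s. for plays $s^\frown e^\frown z$ above $s^\frown e$.*

Let $A$ witness that $s$ is $(\omega\setminus j)$-stable. Fix $f\in A(s,\mathsf f)$ and put $Y_s=A(s^\frown f,\mathsf e)$. Let $e,e'\in Y_s$. For almost all tails $w$, both $s^\frown f^\frown e^\frown w$ and $s^\frown f^\frown e'^\frown w$ obey $A$ after $s$. These two records have the same companion, so their plays are $\approx$-equivalent. Deleting the strategies and using 2.7(a) gives $(*)$. By 2.5(1), we may take $s\mapsto Y_s$ in $V$.

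Now let $n=\min P\ge n_1$, and let $t$ be admissible of time $n$. By 3.3, choose $m\in P$, $m>n$, with $P\setminus m$ stable. Consider a $(t,P)$-record with play $g$ and companion $g^*$, and let $e_j$ and $e_j^*$ be their $\mathsf e$-digits. For $n\le j\le m$, let $h_j$ be $g^*|j$ followed by the digits of $g$ from time $j$ on. Thus $h_n=g$. Each of the following holds a.s.

1. The plays $g^*|j$ ($n\le j\le m$) are admissible, and $e_j^*\in Y_{g^*|j}$ for $n\le j<m$. This is by 2.7(b).
2. $e_j\in Y_{g^*|j}$ for $n\le j<m$, since $g^*|j$ is determined by the part of the record preceding $e_j$.
3. $h_j\approx h_{j+1}$ for $n\le j<m$. These plays differ only in that $e_j$ is replaced by $e^*_j$. Both digits are determined before the common tail begins. So $(*)$, 2.7(a) and 2.5(3) apply.
4. $h_m\approx g^*$. Replacing the part of the record before time $m$ by $g^*|m$ gives a $(g^*|m,P\setminus m)$-record with play $h_m$ and companion $g^*$. So the stability of $P\setminus m$, 2.7(a) and 2.5(3) apply.

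Hence $g\approx g^*$ a.s. $\square$

**3.5 Proof of 3.1.**

*Stage A.* Let $t$ be admissible of time $n\ge n_1$. We claim that the two runs of a twin $(t,P,P')$-record are a.s. $\approx$-equivalent.

Enlarge the schedule by an $\mathsf e$-digit just before each $c_m$, $m\ge n$. Deleting the $f'_m$ then leaves a $(t,P)$-record. Deleting the $f_m$ with $m>n$ leaves a $(t,P')$-record. These have the same play, and by 3.4 and 2.7(a) both runs are a.s. equivalent to it. Deleting the added digits proves the claim.

By 2.5(2), there is a decreasing cofinal sequence $\langle A^k\rangle$ of systems such that the following hold for all such $t$ and all $P,P'$.

- $(\alpha)$ The play and the companion of a generic $(t,P)$-record in $[t,A^0]$ are $\approx$-equivalent.
- $(\beta)$ The two runs of a generic twin $(t,P,P')$-record in $[t,A^0]$ are $\approx$-equivalent.

*Stage B.* In $V$, choose $f_t\in A^0(t,\mathsf f)$ for every finite play $t$. For a play $g=t^\frown z$, consider the two records
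$$t^\frown f_t{}^\frown z\qquad\text{and}\qquad t^\frown f_t{}^\frown(\text{the base digits of }z).$$
They both obey $A^0$ after $t$ iff $g\in[t,B_t]$, for a certain system $B_t$. By 1.3(3), there is $n\ge n_1$ such that $g_0\in[t,B_t]$ for $t=g_0|n$. We show that $p=(t,B_t)$ is as required.

*Stage C.* Let $g_1,g_2\in[p]$ be generic plays with base $b$. Let $r_1,r_2$ be the first records of Stage B for $g_1,g_2$. Let $r_3$ be the second record, which is the same for both. All three obey $A^0$ after $t$.

We insert strategies at times $n=a_0<a_1<a_2<\cdots$ as follows.

- For odd $k$, one strategy is inserted at the start of time $a_k$ into both $r_1$ and $r_3$, with kind $\mathsf f$.
- For even $k>0$, one strategy is inserted at the start of time $a_k$ into $r_2$ with kind $\mathsf f$, and into $r_3$ with kind $\mathsf f'$.

We require that the two records modified at step $k$ obey $A^k$ from time $a_k$ on.

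Let us carry out step $k$ for odd $k$; the even case is symmetric, using $g_2$. The finitely many strategies inserted so far, with their times, form a member of $V$. So the current $r_1$ and $r_3$ are obtained from $g_1$ by a rule lying in $V$. This uses that $r_3$ depends only on those strategies and on $t$ and $b$.

For $a>a_{k-1}$, consider inserting at time $a$ the first member of
$$A^k(r_1|a,\mathsf f)\cap A^k(r_3|a,\mathsf f).$$
This strategy is a function in $V$ of $g_1|a$. All later digits of the two records are digits of $g_1$. So the demand that both records obey $A^k$ from time $a$ says that $g_1$ obeys a certain system $C_a$ from time $a$, and $\langle C_a\rangle_a\in V$. By 1.3(3), the demand is met for all large $a$. Let $a_k$ be such an $a$.

*Stage D.* Step $k$ changes nothing before time $a_k$. So the records converge, and their limits obey $A^0$ after $t$ and every $A^k$ eventually. Hence the limits are generic. Put
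$$P=\{n\}\cup\{a_k:k\text{ odd}\},\qquad P'=\{a_k:k\text{ even}\}.$$
The limit of $r_1$ is a $(t,P)$-record with play $g_1$; call its companion $g_1^*$. The limit of $r_2$ is a $(t,P')$-record with play $g_2$; call its companion $g_2^*$. The limit of $r_3$ is a twin $(t,P,P')$-record with runs $g_1^*$ and $g_2^*$. By $(\alpha)$ and $(\beta)$,
$$g_1\approx g_1^*\approx g_2^*\approx g_2 .$$
$\square_{3.1}$

**3.6 Proof of 0.1(A).** The alternatives are exclusive by 1.7(3). Suppose that (b) fails. Write $E=E_b$, where $b=\Gamma_\alpha$ and $\langle E_c:c\in X\rangle$ is a plain family. We may assume that each $E_c$ is an equivalence relation, replacing it by the total relation otherwise.

Let $z\in V_\delta$ list a tower of plays, a condition $p$ and a name for $x$, as in 2.1. Define the *cone*
$$C_z(c)=\{x(g):g\in[p]\text{ is a generic play with base }c\}.$$
Say that $y$ is *pinned over $c$* if $y\in C_z(c)\subseteq[y]_{E_c}$ for some $z$. This is a plain relation.

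It suffices to show that every $y\in{}^\omega\lambda$ is pinned over $b$. For then we let $F(y)$ be the position, in the well-ordering of $L_\delta[S]$, of the first $z$ with $\emptyset\ne C_z(b)\subseteq[y]_E$.

So let $y=\tau[\Gamma_\beta]$, where $\beta>\alpha$ and $\tau\in V_\delta$ is a name for a member of ${}^\omega\lambda$. Put $B=\mathcal P_\lambda(V_\alpha)$, $U=\nu_\alpha$ and $\rho(\sigma)=\sigma\cap V_\alpha$. Let $\Sigma$ be the set of functions $e:B\to\mathcal P_\lambda(V_\beta)$ in $V$ such that $\rho\circ e$ is the identity. For $T\in\nu_\beta$ put
$$\Sigma_T=\{e\in\Sigma:e^{-1}[T]\in U\}.$$
This set is nonempty because $\rho[T]\in U$, and it is monotone in $T$. So some $\lambda$-complete ultrafilter $Y$ contains all the $\Sigma_T$.

For a play $g$, put $\hat g=\langle e_n(c_n):n<\omega\rangle$. Then $\rho\circ\hat g$ is the base of $g$. Given a system $A$ for the constant tower $\nu_\beta$, require $e_n\in\Sigma_T$ and then $c_n\in e_n^{-1}[T]$, where $T=A(\hat g\restriction n)$. This shows that $\hat g$ is generic whenever $g$ is. Every stem for $\nu_\beta$ is the image of a finite play. So, by 1.5, every $[s,A]$ contains $\hat g$ for some generic play $g$.

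Apply 3.1 with $x(g)=\tau[\hat g]$. It shows that every such $h=\hat g$ has the following plain property:

> if $E_{\rho\circ h}$ does not have perfectly many classes, then $\tau[h]$ is pinned over $\rho\circ h$.

By 1.6(1), this property has Boolean value $1$. So it holds for $h=\Gamma_\beta$, and $y$ is pinned over $b$. $\square$

## §4 Strong dichotomy, groups and coanalytic relations

We work in $N$. The first proof ends with the change of a single coordinate, as in [Sh:273] and [Sh:664].

**4.1 Proof of 0.1(B).** Otherwise (A) gives $F:\prod_n\lambda_n\to\delta$ taking different values on any two sequences that differ in exactly one coordinate. Write $F=F_b$ and $\bar\lambda=\bar\lambda_b$ for plain families, where $b=\Gamma_\alpha$. Call $c\in X$ *proper* if $\bar\lambda_c$ is increasing with limit $\lambda$ and $F_c$ is such a function on its product.

Use plays with $U=\nu_\alpha$ and with $Y$ a nonprincipal $\lambda$-complete ultrafilter on $\lambda$. For $\sigma\in B$, let $o(\sigma)<\lambda$ be the least ordinal not in $\sigma$. For each $e<\lambda$, we have $o(\sigma)>e$ for $U$-most $\sigma$.

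Let $g$ be a play with proper base $c$. Let $n_k$ be the least $n$, above the earlier $n_i$, with $\bar\lambda_c(n)>o(c_k)$. Define $\eta_g$ by $\eta_g(n_k)=\min(e_k,o(c_k))$, with value $0$ elsewhere.

Since $b$ is proper, 1.6(1) gives a condition for the constant tower $U$ all of whose generic members are proper. By 1.5, there is therefore a generic play $g$ with proper base $c$. Let $\xi=F_c(\eta_g)$. By 1.6(1) again, there is a condition $(s,A)$, with $s$ a finite play of some time $k$, such that every generic $g'\in[s,A]$ has a proper base $c'$ and $F_{c'}(\eta_{g'})=\xi$.

Choose $e\ne e'$ in $A(s,\mathsf e)$. By 1.5 and 1.3(4), there is a tail $z$ such that $s^\frown e^\frown z$ and $s^\frown e'^\frown z$ are generic members of $[s,A]$, and the first digit $\sigma$ of $z$ has $o(\sigma)>e,e'$. These plays have the same base. Their sequences $\eta$ differ exactly at $n_k$, and both get the value $\xi$. This is a contradiction. $\square$

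**4.2 Proof of 0.1(C).** Let $H$ be a normal subgroup of $G_\omega=\varprojlim G_n$, and let $K_n$ be the kernel of $G_\omega\to G_n$. If some $K_n$ meets fewer than $\lambda$ cosets of $H$, then $H$ has index $<\lambda$, since $|G_n|<\lambda$.

Otherwise, by $\mathrm{DC}_\lambda$, choose $f_{n,i}\in K_n$ ($i<\lambda_n$) lying, for each fixed $n$, in distinct cosets. For $\eta\in\prod_n\lambda_n$ put
$$f_\eta=\lim_n f_{0,\eta(0)}f_{1,\eta(1)}\cdots f_{n,\eta(n)}.$$
The limit exists and is continuous in $\eta$. If $\eta,\eta'$ differ exactly at $n$, then $f_\eta f_{\eta'}^{-1}$ is conjugate to $f_{n,\eta(n)}f^{-1}_{n,\eta'(n)}$, so it is not in $H$. Apply (B) to the relation $f_\eta f_{\eta'}^{-1}\in H$. $\square$

The next argument is of the type used for the $G_0$-dichotomy [KST99]; compare [DiSi].

**4.3 Proof of 0.1(D).** Identify the space with $\prod_n\lambda_n$. Let the complement of $E$ be the projection of a closed set $C\subseteq(\prod_n\lambda_n)^3$. Call a set *small* if it is a union of at most $\lambda$ classes, and suppose the whole space is not small.

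An *$n$-array* consists of points $x_s$ for $s\in\prod_{k<n}\lambda_k$, and points $z_{s,s'}$ for $s,s'$ differing in exactly one coordinate, such that $(x_s,x_{s'},z_{s,s'})\in C$. A set of $n$-arrays is *large* if, for each small set, it contains an array none of whose $x_s$ lies in that set. By $\mathrm{DC}_\lambda$, a union of $\lambda$ non-large sets is not large.

We choose large sets $\mathcal A_n$ of $n$-arrays, on each of which all the restrictions $x_s\restriction n$ and $z_{s,s'}\restriction n$ are constant. Let $\mathcal A_0$ consist of all $0$-arrays.

Given $\mathcal A_n$, consider the $(n+1)$-arrays whose slice with last coordinate $\xi$ belongs to $\mathcal A_n$ for every $\xi<\lambda_n$. These form a large set. Indeed, choose the slices successively, avoiding the given small set and the classes met by earlier slices, and then add the missing $z$'s. There are fewer than $\lambda$ possibilities for the restrictions to $n+1$. So they are constant on some large subset $\mathcal A_{n+1}$.

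Let $\varphi(\eta)$ be the union over $n$ of the constant values of $x_{\eta\restriction n}\restriction n$. Then $\varphi$ is continuous. If $\eta,\eta'$ differ in exactly one coordinate, the values $z_{\eta\restriction n,\eta'\restriction n}\restriction n$ cohere for large $n$. As $C$ is closed, their union witnesses that $\varphi(\eta)$ and $\varphi(\eta')$ are inequivalent. Apply (B) to the pullback of $E$ under $\varphi$. $\square$

Together with 1.7 and 3.6, this proves Theorem 0.1.

## §5 A model of ZFC, and questions

**5.1 Proof of 0.2.** First force over $N$ with the functions from ordinals $<\delta$ into $X$. This forcing is weakly homogeneous and $\lambda^+$-closed, so by $\mathrm{DC}_\lambda$ it adds no $\lambda$-sequences. It adds a map from $\delta$ onto $X$. The extension $N_1$ therefore has the form $L[S']$ with $S'\subseteq\delta$. It satisfies ZFC, and GCH from $\delta$ on.

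Put $\theta_\xi=\delta^{+(3\xi+1)}$. Force over $N_1$ with the Easton product adding $\theta_\xi^{++}$ Cohen subsets to $\theta_\xi$ for each $\xi\in S$. This forcing is weakly homogeneous, $\delta^+$-closed and definable from $S$. Let $M$ be the extension.

By the homogeneity of both forcings, every relation on ${}^\omega\lambda$ and every function from ${}^\omega\lambda$ to $\delta$ that is definable in $M$ belongs to $N$. The same holds for definable subgroups of the groups in (C).

Conversely, $S$ can be read off the continuum function of $M$, and $X$ is the set of bounded $\omega$-sequences from $L_\delta[S]$. Each member of $X$ is coded by a subset of $\lambda$. So every member of $N$ is definable in $M$.

Finally, $M$ and $N$ have the same subsets of $\lambda$, hence the same continuous maps between our spaces. So (A)–(D) transfer from $N$ to $M$. $\square$

The cardinal in our model is a limit of measurables, and our proofs do not settle the following.

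**5.2 Question.** Can 0.1(A) hold at $\lambda=\beth_\omega$?

**5.3 Question.** Is (D), or its restriction to $\lambda$-Borel relations, provable in ZFC for every strong limit $\lambda$ of cofinality $\aleph_0$?

**5.4 Question.** Does $I_0(\lambda)$ imply that in $L(V_{\lambda+1})$ every equivalence relation on ${}^\omega\lambda$ has a well-orderable quotient or perfectly many classes?
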